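\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wopen}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}

\title{Approximation Thresholds for Multi-Pass Streaming\\ Facility Location in High Dimension}
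\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the cost of \emph{Uniform Facility Location} can be estimated
by making many passes over a stream of $n$ points from $\{1,\ldots,\Delta\}^d$.
Czumaj, Filtser, Jiang, Krauthgamer, Vesel\'y and Yang obtained an
$O(1)$-approximation in two passes and $\poly(d\cdot\log\Delta)$ space, and asked
whether additional passes can bring the ratio down to $1+\eps$.

We show that they cannot, and for the $\ell_1$ norm we find the exact limit: it is $2$.
In every $\ell_p$ norm, a constant number of passes over a dynamic stream and
$\poly(d\cdot\log\Delta)$ space suffice for a $(2+\eps)$-approximation. Conversely, for
$1\le p\le 2$, a ratio of $2^{1/p}-\eps$ forces the product of space and passes to be
$n^{\Omega(1)}$, even without deletions. In Euclidean space this replaces a one-pass
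lower bound of $1.085$ by a lower bound of $\sqrt2$ that holds against polynomially
many passes. The constant $\sqrt2$ is also exact in the following sense: it is the best
factor achievable on the connection cost when any constant factor is allowed on the
opening cost.

The algorithm evaluates, at each distance scale, a packing program that can be solved by
local exploration. The lower bound hides clusters among the cosets of a random linear
code, and rests on a short proof that planted pairwise-independent tuples are hard to
detect by interactive communication.
\end{abstract}

\section{Introduction}

Facility Location asks where to place service centers when both the centers and the
travel to them cost money. It is one of the benchmark problems with which
Indyk~\cite{Indyk04} introduced dynamic geometric streams, and it has since served as a
test of what small-space algorithms can learn about a high-dimensional point set.

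\paragraph{Uniform Facility Location.}
An instance of \emph{Uniform Facility Location (UFL)} consists of a set $P\subset\R^d$ of
$n$ clients and an opening cost $\wopen>0$. Distances are measured in the $\ell_p$ norm,
and facilities may be placed anywhere. The optimal cost is
\[
 \OPT:=\min_{F\subset\R^d}\big\{\wopen\cdot|F|+\conn(F)\big\},
 \qquad\text{where}\quad \conn(F):=\sum_{v\in P}\dist(v,F).
\]

\paragraph{Streaming Setting.}
The algorithm knows $d$, $\Delta$ and $\wopen$. It reads, one or more times, a sequence of
insertions and deletions that defines a set $P\subseteq[\Delta]^d$ of distinct points. It
computes an \emph{$\alpha$-approximation} if, with probability at least $2/3$, its output
$E$ satisfies $\OPT\le E\le\alpha\cdot\OPT$. It will be useful to treat the two parts of
the cost separately, so we say that it computes a \emph{$(\gamma,\lambda)$-estimate} if,
with the same probability,
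\[
 \OPT\le E\le\min_{F}\big\{\gamma\cdot\wopen\cdot|F|+\lambda\cdot\conn(F)\big\}.
\]
We count passes and memory, and place no restriction on computation. In high dimension
the target is $\poly(d\cdot\log\Delta)$ bits, a polynomial in the size of one point.

Czumaj, Filtser, Jiang, Krauthgamer, Vesel\'y and Yang~\cite{CFJKVY} met this target for
Euclidean UFL with a two-pass $O(1)$-approximation. They also proved that a \emph{one-pass}
algorithm needs $\Omega(\sqrt n)$ bits to beat the ratio $1.085$. Their lower bound comes
from Boolean Hidden Matching, which becomes easy with interaction, so it says nothing about
a second pass. They therefore asked whether $\poly(d\cdot\log\Delta)$ passes allow a
$(1+\eps)$-approximation, and whether a lower bound can be proved even for $O(1)$ passes.

There was reason to hope for an approximation scheme. The minimum spanning tree has a
similar one-pass lower bound, yet for all fixed $\eps,\delta>0$ its cost can be
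$(1+\eps)$-approximated in $O(1)$ passes and $n^{\delta}\poly(d)$ space~\cite{CCJLW}.

\subsection{Results}

We answer both questions. Our first result is an algorithm with an explicit ratio.

\begin{theorem}[\textbf{\emph{Constant-Pass Algorithm}}]\label{thm:alg}
Fix $\eps>0$ and $p\in[1,\infty]$. There is a randomized algorithm that makes
$\poly(1/\eps)$ passes over a dynamic stream, uses $\poly(d\cdot\log\Delta)$ bits of space,
and computes a $(2+\eps)$-approximation to UFL in $\ell_p$. For $p=2$, its output is also
an $(O(\eps^{-4}),\sqrt2+\eps)$-estimate.
\end{theorem}

The degree of the polynomial in the space bound is $\poly(1/\eps)$. Our second result
limits what can be gained from any further passes.

\begin{theorem}[\textbf{\emph{Multi-Pass Lower Bound}}]\label{thm:lb}
For all $p\in[1,2]$, $\eps>0$ and $\gamma\ge1$ there is $c>0$ such that the following holds
for all large $d$ and a suitable $\wopen$. If a randomized algorithm with $\tau$ passes and
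$S$ bits of space computes a $(\gamma,2^{1/p}-\eps)$-estimate for UFL in $\ell_p$ on
insertion-only streams from $[2]^d$, then
\[
 \tau\cdot S\ \ge\ 2^{cd}\ \ge\ n^{c}.
\]
In particular, this holds for every $(2^{1/p}-\eps)$-approximation.
\end{theorem}

Call $\alpha$ the \emph{threshold} of a problem if every fixed ratio above $\alpha$ can be
achieved with $O(1)$ passes and $\poly(d\cdot\log\Delta)$ space, while every fixed ratio
below $\alpha$ requires $\tau\cdot S=n^{\Omega(1)}$.

\begin{corollary}[\textbf{\emph{Thresholds}}]
The threshold of UFL in $\ell_1$ is exactly $2$. In $\ell_2$, the threshold for the factor
on the connection cost, when any constant factor is allowed on the opening cost, is exactly
$\sqrt2$. Both statements hold for insertion-only streams and for dynamic streams.
\end{corollary}

To our knowledge, Theorem~\ref{thm:lb} is the first multi-pass lower bound for
constant-factor approximation of UFL in high dimension. It also separates UFL from the
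minimum spanning tree. We do not determine the best overall ratio in $\ell_2$; our results
place it between $\sqrt2$ and $2$.

\subsection{Technical Overview}

Both results reflect one phenomenon. A small-space algorithm can explore the surroundings of
a client only up to the radius at which they become crowded. A cluster of radius $a$ has
diameter up to $2a$, so it can be hidden if the data become crowded at that distance. Its
clients then lose little by using a facility placed in the crowd, at distance $2a$. The
algorithm shows that nothing worse can happen, and the lower bound shows that this does happen.

\subsubsection{An Estimator from Truncated Objectives}

Let $\wopen=1$. The estimator of~\cite{CFJKVY} is the sum of the Mettu--Plaxton
radii~\cite{MP03,BCIS05}, which is accurate only up to a constant factor. We instead cap every
connection cost at $t$ and let $t$ grow. The capped optimum grows at a rate equal to the number
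of \emph{active} clients, those that pay the cap. We cannot compute the active set, but we know
constraints that it obeys: at scale $s\approx t/2$, no ball of radius $s$ contains more than
$1/s$ active clients, since otherwise one would open a facility at its center. Maximizing the
size of a set under such constraints gives an upper bound on the growth rate, and summing over
the scales gives an upper bound on $\OPT$.

This sum is too large, because one cluster may contribute at every scale. We repair it by
lowering the capacity of a ball according to the clients near its center, whether or not they
are active. An optimal cluster then contributes twice its connection cost, from the scales at
which its clients are outside the ball, plus less than $1.9$ from all the other scales together
(Lemma~\ref{lem:star}).

It remains to solve the packing program. Few active clients have crowded surroundings, so we
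discard all crowded clients. After subsampling, each remaining client has polylogarithmically
many neighbors, and sees the whole of every ball that constrains it. The number of constraints
is still enormous. We let each client be responsible for the most violated constraint that it
sees. This gives a concave objective whose supergradients have coordinates of constant size, so
a constant number of local ascent steps suffices. Each step takes two passes.

\subsubsection{Hiding Clusters among Cosets}

In the hard instance, $k$ players each hold a subset of the hypercube. In the YES case, almost
all points are grouped into clusters $\{c+e_1,\ldots,c+e_k\}$ with one point per player, where
the $e_j$ have weight $w$ and disjoint supports. In the NO case the players' sets are
independent, and every ball of $\ell_1$ radius slightly below $2w$ contains only $O(1)$ points.

Planting such clusters at random would fail, since the players' coordinate sums would be
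correlated. We therefore give each player a union of cosets of a random linear code. Its rate is
chosen so that the offset $e_i+e_j$ between two members of a cluster is almost uniform modulo the
code, while smaller balls are almost empty. The $k$ cosets that form a family of clusters are
then almost \emph{pairwise independent}.

We are left with a problem that has no geometry: detect $N$ planted pairwise-independent tuples.
A hybrid argument reduces it to detecting one tuple, for which we must bound the advantage by
$o(1/N)$. A protocol with $C$ bits reveals about $C/N$ bits on each element of that tuple.
Pairwise independence cancels the effects of first and second order, and what remains is of order
$(C/N)^{3/2}$. This gives $C=\Omega(N^{1/3})$.

\subsection{Related Work}

\paragraph{Streaming.}
Sampling occupied cells of a random grid and exploring around them, one step per pass, is the
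method used for spanning trees in~\cite{CCJLW}. Combining subsampling with the sampling of
occupied cells is the importance-sampling idea of~\cite{CFJKVY}. We use both.
Fei, Minzer and Wang~\cite{FMW25a,FMW25b} determined the multi-pass thresholds of Max-Cut and of
general constraint satisfaction problems. They combine local algorithms for linear
programs~\cite{KMW06} with Fourier-analytic lower bounds of the form $\Omega(n^{1/3}/\tau)$.
Their work is the closest to ours in the kind of statement proved, although our communication
problem and its analysis are different. Polynomial lower bounds for estimating the diameter in
one pass over a dynamic stream appear in~\cite{KPSW25,PSW26}.

\paragraph{Facility Location.}
Inequality~\eqref{eq:opt} below, and its analysis one cluster at a time, follow the dual-fitting
analysis of the greedy algorithm by Jain, Mahdian, Markakis, Saberi and Vazirani~\cite{JMMSV03}.
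The new point is that the weaker constraints that can be checked locally still give the ratio $2$.
For polynomial-time algorithms with unrestricted facility locations, see~\cite{CNS22}.

\paragraph{Lower-Bound Techniques.}
Quotients of the cube by a code were used for non-embeddability by Khot and Naor~\cite{KN06}, and
for sketching lower bounds by Andoni, Indyk and Krauthgamer~\cite{AIK08}. Our bound on the number
of points in a ball adapts the list-decoding argument of Zyablov and Pinsker~\cite{ZP81}. The
communication bound uses the corruption method~\cite{Razborov92}. Pairwise independence is a
familiar source of hardness for constraint satisfaction~\cite{AM09}.

\section{Preliminaries}\label{sec:prelim}

We write $B(c,r)$ for the closed ball and $z^+:=\max(z,0)$. In
Sections~\ref{sec:prelim}--\ref{sec:stream}, $\eps$ is smaller than a suitable absolute constant,
$1/\eps$ is an integer, $\Delta\ge2$, and $P\neq\emptyset$. Constants in $O(\cdot)$ are absolute.

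\paragraph{Discretization.}
If $\wopen\le1/2$ then $\OPT=\wopen n$, because $k\ge2$ distinct grid points have total distance
at least $k/2$ from any center. So assume $\wopen>1/2$. Let $X\supseteq[\Delta]^d$ be the grid in
$[1,\Delta]^d$ with spacing $\eps/(2d\Delta^d)$. Moving all facilities into the box and then to $X$
increases the connection cost by at most $\eps\wopen$. We may therefore restrict facilities to $X$.
We then rescale so that $\wopen=1$; hence $\OPT\ge1$. Put $L:=\lceil\log_2|X|\rceil$, which is
$\poly(d\cdot\log\Delta)$ for fixed $\eps$. A solution partitions $P$ into \emph{clusters}, each
consisting of the clients served by one facility, its \emph{center}.

\paragraph{Scales.}
Let $\cS$ consist of the numbers $1,(1+\eps)^{-1},(1+\eps)^{-2},\ldots$, up to and including the
first one that is at most $\eps/|X|$. Let $J:=|\cS|=O(L/\eps)$. Sums over $s$ range over $\cS$.
For every $a\ge0$,
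\begin{equation}\label{eq:geom}
 \sum_{s\le a}\eps s\le(1+\eps)a .
\end{equation}

\paragraph{Mettu--Plaxton Radii.}
For $v\in P$, define $r_v$ by $\sum_{u\in P}(r_v-\dist(u,v))^+=1$ as in~\cite{MP03}, and let
$R(\rho):=\{v\in P:r_v\ge\rho\}$. These radii appear only in error terms.

\begin{fact}\label{fact:mp}
For every $\theta>0$, we have $\sum_s\eps s\,|R(\theta s)|\le 2(1+\eps)\OPT/\theta$.
\end{fact}
\begin{proof}
If $v$ lies in an optimal cluster $C$ with center $c$, then $|C|r_v\le1+\sum_{u\in C}\dist(u,v)$.
Averaging over $v\in C$ gives $\sum_{v\in C}r_v\le1+2\sum_{v\in C}\dist(v,c)$. Thus
$\sum_v r_v\le2\OPT$, and we apply~\eqref{eq:geom} with $a=r_v/\theta$.
\end{proof}

\paragraph{Standard Tools.}
Consider a nonnegative integer vector with dimension and entries at most $M$, given as a dynamic
stream. In one pass and with failure probability $1/\poly(M)$, one can do each of the following:
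sample a uniform element of its support in $\poly(\log M)$ bits~\cite{CF14}; approximate the size
of its support within $1\pm\eta$ in $\poly(\eta^{-1}\log M)$ bits~\cite{KNW10}; and, by sparse
recovery, list its support if the entries sum to at most $D$, or report that they do not, in
$D\cdot\poly(\log M)$ bits. We also use a tail bound.

\begin{fact}[\cite{BR94}]\label{fact:tail}
Let $k\ge4$ be even, and let $Y$ be a sum of $k$-wise independent $[0,1]$-valued variables. Then
$\Pr[|Y-\E Y|\ge A]\le 8\big((k\E Y+k^2)/A^2\big)^{k/2}$ for all $A>0$.
\end{fact}

\section{An Estimator from Truncated Objectives}\label{sec:estimator}

\subsection{Active Clients}

For $t>0$ let
\[
 g(t):=\min_{F\subseteq X}\Big\{|F|+\sum_{v\in P}\min\{t,\dist(v,F)\}\Big\},
\]
where $F$ may be empty. For a scale $s$, put $t_s:=2(1+\eps)s$ and fix a minimizer $F_s$ for
$g(t_s)$. The set of \emph{active} clients is $A_s:=\{v\in P:\dist(v,F_s)>t_s\}$. Adding a facility
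cannot improve $F_s$, so
\begin{equation}\label{eq:opt}
 \forall c\in X,\qquad
 \sum_{v\in P}\big(\min\{t_s,\dist(v,F_s)\}-\dist(v,c)\big)^+\le1 .
\end{equation}
Let $K:=\eps^{-3}$. Call $v\in P$ \emph{crowded} at scale $s$ if $|P\cap B(v,2s)|>K/s$, and let
$A'_s$ be the set of active clients that are not crowded.

\begin{lemma}\label{lem:active}
$2\sum_s\eps s\,|A'_s|\ge(1-O(\eps))\OPT$.
\end{lemma}
\begin{proof}
For $t\ge1$ we have $g(t)\ge\OPT$, since a client that pays the cap can open its own facility
instead. At the smallest scale, $g(t_s)\le nt_s\le3\eps$. Evaluating $F_s$ with the next larger cap
gives $g((1+\eps)t_s)\le g(t_s)+\eps t_s|A_s|$. Hence
\begin{equation}\label{eq:tele}
 \OPT\le3\eps+2(1+\eps)\sum_s\eps s\,|A_s| .
\end{equation}
To remove the crowded clients, count the pairs $(v,q)\in A_s\times P$ with $\dist(v,q)\le2s$.
Each such pair contributes at least $2\eps s$ to~\eqref{eq:opt} with $c=q$, so each $q$ is in at most
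$1/(2\eps s)$ pairs. If $q$ is in some pair, then $\dist(q,F_s)>2\eps s$, and the same inequality
yields $\sum_u(2\eps s-2\dist(u,q))^+\le1$. Thus $q\in R(\eps s)$. A crowded active client is in
more than $K/s$ pairs, so $|A_s\setminus A'_s|\le|R(\eps s)|/(2\eps K)$. By Fact~\ref{fact:mp},
$\sum_s\eps s\,|A_s\setminus A'_s|\le2\eps\OPT$. Substitute this into~\eqref{eq:tele} and use $\OPT\ge1$.
\end{proof}

The next lemma gives the packing constraints. Define $G_c(s):=\sum_{v\in P}(s-2\dist(v,c))^+$.

\begin{lemma}\label{lem:packing}
If $c\in X$ and $B(c,s)$ contains an active client, then $s\,|A_s\cap B(c,s)|+G_c(s)\le1$.
\end{lemma}
\begin{proof}
The hypothesis gives $\dist(c,F_s)>t_s-s\ge s$. A client at distance $a$ from $c$ is therefore at
distance at least $s-a$ from $F_s$, and its term in~\eqref{eq:opt} is at least $(s-2a)^+$. If it is
active and $a\le s$, its term is $t_s-a\ge2s-a\ge s+(s-2a)^+$.
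\end{proof}

The following inequality will bound the contribution of one cluster over all scales. What matters
is that its constant is at most $1$.

\begin{lemma}\label{lem:star}
For a nonempty finite family of numbers $a_i\ge0$, let $M(s):=|\{i:a_i\le s\}|$ and
$G(s):=\sum_i(s-2a_i)^+$. Define
\[
 h(s):=\min\Big\{M(s),\ \frac{(1-G(s))^++6\eps}{s}\Big\}\quad\text{if }G(s)<2,
\]
and $h(s):=0$ otherwise. Then $\sum_s\eps s\,h(s)\le0.942+O(\eps)$.
\end{lemma}
\begin{proof}
Let $\sigma$ satisfy $G(\sigma)=1$, and let $\theta:=0.39$. Since $G$ is convex and $G(0)=0$, we have
$h(s)=0$ for $s\ge2\sigma$. We bound $h$ by the first term of the minimum when
$s\le\theta\sigma/(1+\eps)$, and by the second term otherwise. The second term is used at $O(1/\eps)$
scales, so its summands $6\eps/s$ contribute $O(\eps)$ in total. The at most two scales strictly
between $\theta\sigma/(1+\eps)$ and $(1+\eps)\theta\sigma$ also contribute $O(\eps)$. Since $M$ is
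nondecreasing and $(1-G(s))^+/s$ is nonincreasing, the remaining sum is at most $1+\eps$ times
\[
 \int_0^{\theta\sigma}M(s)\,ds+\int_{\theta\sigma}^{\sigma}\frac{1-G(s)}{s}\,ds
 =\ln\frac1\theta+\sigma\sum_i\phi(a_i/\sigma),
\]
where
\[
 \phi(a):=(\theta-a)^+-\int_\theta^1\Big(1-\frac{2a}{s}\Big)^+ds .
\]
As $\ln(1/\theta)<0.942$, it suffices to show $\phi\le0$. This is clear for $a\ge\theta$. For
$\theta/2\le a\le\theta$ we have $\phi(a)=\theta-(1-a+2a\ln 2a)$. The expression in parentheses is
minimized at $2a=e^{-1/2}$, where it equals $1-e^{-1/2}>\theta$. On $[0,\theta/2]$ the function $\phi$
is affine, and it is negative at both endpoints, since $\phi(0)=2\theta-1$.
\end{proof}

\subsection{A Packing Program on a Sample}

Let $k=\Theta(L)$ be a sufficiently large even integer and $W:=2kJ/\eps^2$. Fix a scale $s$; we omit
it from the notation where possible. Let $\pi\le1$ be the smallest power of two that is at least
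$\min\{1,Ws\}$, and put $m:=\pi/s$. Then $1\le m\le2W$, and either $\pi=1$ or $m\ge W$. Let
$Q\subseteq P$ be a sample of rate $\pi$, selected by a $k$-wise independent hash function.

For a fixed $y\in[0,1]^P$, Fact~\ref{fact:tail} shows that with probability at least $1-8\cdot2^{-k}$,
\begin{equation}\label{eq:conc}
 \Big|\sum_{v\in Q}y_v-\pi\sum_{v\in P}y_v\Big|\le\eps\pi\sum_{v\in P}y_v+\frac{\eps m}{J}.
\end{equation}
Indeed, there is no error if $\pi=1$, and otherwise the square of the right-hand side is at least
$4(k\pi\sum_v y_v+k^2)$. We will apply~\eqref{eq:conc} to $O(|X|)$ vectors per scale, all of them
fixed before $Q$ is drawn. By a union bound, all these inequalities hold with probability at least
$0.99$, and we assume that they do.

\begin{definition}[Packing Program]\label{def:program}
For $c\in X$, let
\[
 \widehat G_c:=\sum_{v\in Q}\Big(1-\frac{2\dist(v,c)}{s}\Big)^+,
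 \qquad \capa(c):=(m-\widehat G_c)^++3\eps m .
\]
Let $U$ be the set of $v\in Q$ such that $|Q\cap B(v,2s)|\le2Km$, and $\widehat G_c<1.5m$ for all
$c\in X\cap B(v,s)$. For $x\in[0,1]^U$ and $v\in U$, let
\[
 \Phi_v(x):=\max_{c\in X\cap B(v,s)}\Big(\sum_{u\in U\cap B(c,s)}x_u-\capa(c)\Big)^+,
 \qquad \psi_v(x):=x_v-\frac{\Phi_v(x)}{\eps m}.
\]
The objective is $\Psi(x):=\sum_{v\in U}\psi_v(x)$, and its maximum over $[0,1]^U$ is denoted $\nu$.
\end{definition}

Note that $\E\widehat G_c=mG_c(s)$, that $\Psi$ is concave, and that $0\le\nu\le|U|$. Our estimator is
\[
 V:=2\sum_s\eps s\,\frac{\nu}{\pi},
\]
where $\nu$ and $\pi$ depend on $s$.

\begin{lemma}\label{lem:lower}
$V\ge(1-O(\eps))\OPT$.
\end{lemma}
\begin{proof}
Let $Z:=Q\cap A'_s$. By~\eqref{eq:conc}, every $v\in Z$ has $|Q\cap B(v,2s)|\le2Km$. If $B(c,s)$ meets
$Z$, then Lemma~\ref{lem:packing} and~\eqref{eq:conc} give
$|Q\cap A_s\cap B(c,s)|+\widehat G_c\le(1+3\eps)m$. Hence $\widehat G_c<1.5m$ and
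$|Z\cap B(c,s)|\le\capa(c)$. It follows that $Z\subseteq U$, and that all $\Phi_v$ vanish at the
indicator vector of $Z$. Therefore $\nu\ge|Z|\ge(1-\eps)\pi|A'_s|-\eps m/J$. Sum over the scales and
apply Lemma~\ref{lem:active}.
\end{proof}

\begin{lemma}\label{lem:upper}
For any solution $F$ fixed in advance, $V\le1.9\,|F|+(2+O(\eps))\conn(F)$.
\end{lemma}
\begin{proof}
Consider a cluster $C$ of $F$ with center $c$, and define $M,G,h$ as in Lemma~\ref{lem:star} from the
distances $\dist(v,c)$, $v\in C$. Fix a scale $s$ and $x\in[0,1]^U$. Let $Y:=U\cap C\cap B(c,s)$. We
bound $\sum_{v\in Y}\psi_v(x)$ in three ways.

First, it is at most $|Y|\le(1+\eps)\pi M(s)+\eps m/J$.

Second, it is at most $\capa(c)$. This is clear if $|Y|\le\eps m$. Otherwise, every $v\in Y$ has
$\Phi_v(x)\ge(\sum_{u\in Y}x_u-\capa(c))^+$, and $|Y|/(\eps m)>1$, so the penalties cancel any excess
over $\capa(c)$. Since $G_c(s)\ge G(s)$, inequality~\eqref{eq:conc} gives
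$\widehat G_c\ge(1-\eps)mG(s)-\eps m$. Thus $\capa(c)\le m((1-G(s))^++6\eps)$ when $G(s)<2$.

Third, if $G(s)\ge2$ then $\widehat G_c\ge1.5m$, and $Y$ is empty by the definition of $U$.

Each $v\in(U\cap C)\setminus Y$ has $\psi_v(x)\le1$, and there are at most
$(1+\eps)\pi(|C|-M(s))+\eps m/J$ such clients. Using $m/\pi=1/s$, we obtain
\[
 \frac1\pi\sum_{v\in U\cap C}\psi_v(x)\le(1+\eps)\big(|C|-M(s)+h(s)\big)+\frac{2\eps}{Js}.
\]
Take $x$ to be a maximizer, multiply by $2\eps s$, and sum over $s$. By~\eqref{eq:geom}, the terms
$|C|-M(s)$ contribute at most $2(1+\eps)^2\sum_{v\in C}\dist(v,c)$. By Lemma~\ref{lem:star}, the other
terms contribute at most $1.884+O(\eps)\le1.9$. Now sum over the clusters.
\end{proof}

\begin{lemma}\label{lem:euclid}
If $p=2$, then for any solution $F$ fixed in advance,
$V\le O(K/\eps)\,|F|+(\sqrt2+O(\eps))\conn(F)$.
\end{lemma}
\begin{proof}
We use only $\nu\le|U|$. Let $C,c,M$ be as above, $\varrho:=\sqrt2(1-\eps)$, and
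$Y:=U\cap C\cap B(c,\varrho s)$. By~\eqref{eq:geom} and~\eqref{eq:conc}, the clients of $U\cap C$ outside
$Y$ contribute at most $(\sqrt2+O(\eps))\sum_{v\in C}\dist(v,c)+O(\eps)$ to $V$.

The mean squared distance over ordered pairs from $Y$ is at most $2\varrho^2s^2=(1-\eps)^2(2s)^2$. So at
least an $\eps$ fraction of the pairs are within distance $2s$, and the definition of $U$ gives
$|Y|\le2Km/\eps$. Hence $Y$ contributes $O(K)$ to $V$ at any one scale.

If $M(s/2)>3K/s$, then $|Q\cap C\cap B(c,s/2)|>2Km$, and $Y$ is empty because $\varrho+1/2<2$. Let $s'$ be
the largest scale with $M(s'/2)\le3K/s'$; if there is none, $Y$ is always empty. The scales in $(s'/3,s']$
contribute $O(K/\eps)$. For $s\le s'/3$ we have $M(\varrho s)\le3K/s'$, so these scales contribute $O(K)$
by~\eqref{eq:geom} and~\eqref{eq:conc}.
\end{proof}

\begin{lemma}\label{lem:size}
$\sum_s\eps s\,|U|/\pi\le8K\cdot\OPT$.
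\end{lemma}
\begin{proof}
If $v\in U$, then $|P\cap B(v,2s)|\le3K/s$ by~\eqref{eq:conc}, which implies $r_v\ge s/(3K)$. Thus
$U\subseteq Q\cap R(s/(3K))$, and the claim follows from~\eqref{eq:conc} and Fact~\ref{fact:mp}.
\end{proof}

\section{Streaming Algorithm}\label{sec:stream}

We now prove Theorem~\ref{thm:alg} by estimating $V$ within additive error $O(\eps)\OPT$. Fix a scale.
For $v\in Q$, a \emph{query at $v$} lists $Q\cap B(v,2s)$, or reports that this set has more than $2Km$
points. A batch of queries takes one pass, by sparse recovery. Every ball $B(c,s)$ that contains $v$ lies
inside $B(v,2s)$. So the query at $v$ decides whether $v\in U$, and if so, it determines $\capa(c)$ for all
$c\in X\cap B(v,s)$. Let $H$ be the graph on $U$ that joins points at distance at most $2s$.

\begin{lemma}[Local Solution]\label{lem:local}
Let $T:=4K^4/\eps^4$. There is $\bar x\in[0,1]^U$, determined by $Q$, with $\Psi(\bar x)\ge\nu-\eps|U|/K$,
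such that for any given $v\in U$ the value $\psi_v(\bar x)$ can be computed in $O(T)$ passes with
$(2Km)^{O(T)}$ queries.
\end{lemma}
\begin{proof}
Given $x$, for each $u\in U$ with $\Phi_u(x)>0$ let $c_u$ be the lexicographically first maximizer in the
definition of $\Phi_u(x)$. A supergradient of $\Psi$ at $x$ is given by
\[
 \nabla_v(x):=1-\frac{|\{u\in U:\ \Phi_u(x)>0,\ v\in B(c_u,s)\}|}{\eps m}.
\]
Every $u$ counted here is within distance $2s$ of $v$. Hence $|\nabla_v(x)|\le\Gamma:=2K/\eps$.

Start from $x^1=0$. Obtain $x^{i+1}$ from $x^i+\eta\nabla(x^i)$ by clipping each coordinate to $[0,1]$,
where $\eta:=1/(\Gamma\sqrt T)$. For a maximizer $x^*$, concavity gives
\[
 \|x^{i+1}-x^*\|_2^2\le\|x^i-x^*\|_2^2-2\eta\big(\nu-\Psi(x^i)\big)+\eta^2\Gamma^2|U| .
\]
Summing over $i\le T$ and using concavity again, the average $\bar x$ of $x^1,\ldots,x^T$ satisfies
$\nu-\Psi(\bar x)\le\Gamma|U|/\sqrt T=\eps|U|/K$.

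The coordinate $x^{i+1}_v$ depends only on query answers and coordinates of $x^i$ within two steps of $v$ in
$H$. So a breadth-first search of depth $O(T)$ from $v$ determines $\psi_v(\bar x)$. Each level takes one
pass, and each query returns at most $2Km$ points.
\end{proof}

The set $U$ may be a tiny fraction of $Q$, so we sample grid cells rather than points.
Algorithm~\ref{alg:main} gives the procedure; its parameter $I$ is chosen below.

\begin{algorithm}[ht]
\caption{Estimating the cost of UFL}\label{alg:main}
\begin{algorithmic}[1]
\For{each scale $s\in\cS$, in parallel}
 \State draw the hash function defining $Q$, and a randomly shifted grid of side $s/d$
 \State let $n_s$ be the number of cells that meet $Q$
 \State in one pass, compute $\widehat n_s\in(1\pm\eps/K)n_s$ and sample $I$ such cells independently and uniformly
 \State in one pass, list the points of $Q$ in each sampled cell that has at most $2Km$ of them
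 \State compute the \emph{value} $\sum_{v\in U\cap\text{cell}}\psi_v(\bar x)$ of each listed cell; other cells have value $0$
 \State let $\xi_s$ be the average of the $I$ values \Comment{$\xi_s:=0$ if $Q=\emptyset$}
\EndFor
\State \Return $\widehat V:=\sum_s(2\eps/m)\,\widehat n_s\,\xi_s$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A cell has diameter at most $s$. So a cell that meets $U$ contains at most $2Km$ points of $Q$, and is listed
if sampled. Conditioned on $Q$ and the grid, it follows that $\E[n_s\xi_s]=\Psi(\bar x)$. Moreover
$|\psi_v|\le2\Gamma$, so every cell has value at most $4Km\Gamma$ in magnitude.

The grid separates a client from its optimal facility, at distance $a$, with probability at most $d^2a/s$.
(A shift with $O(L)$ bits per coordinate changes this by a negligible additive term.) Hence
$\E n_s=O(\OPT+\pi d^2\OPT/s)=O(Wd^2\OPT)$. With probability at least $0.95$, therefore,
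$\sum_sn_s=O(JWd^2\OPT)$. Given this,
\[
 \E\sum_s\frac{2\eps}{m}\,\big|n_s\xi_s-\Psi(\bar x)\big|
 \le\frac{8\eps K\Gamma}{\sqrt I}\sum_sn_s\le\eps\OPT
\]
for $I=\Theta((K\Gamma JWd^2)^2)$. By Markov's inequality, this sum is at most $20\eps\OPT$ with probability at
least $0.95$.

Two errors remain. Replacing $\nu$ by $\Psi(\bar x)$ costs at most $\eps|U|/K$ at each scale. Since
$|\Psi(\bar x)|\le|U|$, so does the error in $\widehat n_s$. As $2\eps/m=2\eps s/\pi$, Lemma~\ref{lem:size}
bounds their total effect by $O(\eps)\OPT$. Including the failure probabilities of~\eqref{eq:conc} and of the
standard tools, we have $|\widehat V-V|=O(\eps)\OPT$ with probability at least $2/3$.

Output $(1+c_0\eps)\widehat V$ for a sufficiently large absolute constant $c_0$. This is at least $\OPT$ by
Lemma~\ref{lem:lower}. It is at most $(2+O(\eps))\OPT$ by Lemma~\ref{lem:upper}, applied to an optimal solution.
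For $p=2$, apply Lemma~\ref{lem:euclid} to a solution that minimizes its bound. There are $O(T)$ passes, and the
space is $JI\cdot(KW)^{O(T)}\cdot\poly(dL)$ bits. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Lower Bound}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. It is independent of the previous three, and has its own notation.

\subsection{Planted Pairwise-Independent Tuples}

Let $\G$ be a finite set. A distribution $\mu$ of tuples $(X_1,\ldots,X_k)\in\G^k$ is
\emph{$\eta$-pairwise uniform} if every $X_j$ is uniform and, for all $i\ne j$ and $x\in\G$, the law of $X_j$
given $X_i=x$ is within total variation distance $\eta$ of uniform.

\begin{definition}[Planted Tuples]
Let $N$ be a multiple of $k$. Each of $k$ players receives a multiset of $N+N/k$ elements of $\G$. In the NO case,
all elements are independent and uniform. In the YES case, $N$ independent tuples are drawn from $\mu$, and player
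$j$ receives the $j$-th entry of each, together with $N/k$ independent uniform \emph{filler} elements. The players
communicate by writing on a shared blackboard.
\end{definition}

\begin{theorem}\label{thm:comm}
Fix $k\ge2$, and let $\mu$ be $(1/N)$-pairwise uniform. A randomized protocol whose acceptance probabilities in the
two cases differ by at least $1/4$ must write $\Omega_k(N^{1/3})$ bits, regardless of $|\G|$ and of the number of rounds.
\end{theorem}

The proof uses the following inequality. Expectations of a single function on $\G$ are under the uniform distribution.

\begin{lemma}\label{lem:product}
Let $0<\kappa\le1$, and let $\mu$ be $\kappa$-pairwise uniform. If $g_1,\ldots,g_k:\G\to[0,\infty)$ satisfy $\E g_j=1$
and $\E[g_j\ln g_j]\le\kappa$, then
\[
 \E_\mu\prod_jg_j(X_j)\ge1-O_k(\kappa^{3/2}).
\]
\end{lemma}
\begin{proof}
Write $g_j=1+h_j+u_j$, where $h_j:=\min\{g_j,2\}-1\in[-1,1]$ and $u_j:=(g_j-2)^+$. The function $y\ln y-y+1$ is at least
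$(y-1)^2/4$ on $[0,2]$, and at least $1/4+(y-2)/2$ on $[2,\infty)$. Hence
\[
 \E h_j^2\le4\kappa,\qquad \E u_j\le2\kappa,\qquad \E h_j=-\E u_j .
\]
Regard $h_j$ and $u_j$ as functions of $X_j$. Since $1+h_j$ and $u_j$ are nonnegative,
\begin{align*}
 \prod_jg_j&\ge\prod_j(1+h_j)+\sum_ju_j\prod_{i\ne j}(1+h_i)\\
 &\ge1+\sum_j(h_j+u_j)+\sum_{|I|\ge2}\ \prod_{j\in I}h_j-\sum_{i\ne j}u_j|h_i| .
\end{align*}
The first sum in the last line has mean zero. For distinct $i,j$, conditioning on $X_j$ gives
\begin{align*}
 |\E_\mu h_ih_j|&\le|\E h_i|\,|\E h_j|+2\kappa\E|h_j|=O(\kappa^{3/2}),\\
 \E_\mu u_j|h_i|&\le\E u_j\cdot(\E|h_i|+\kappa)=O(\kappa^{3/2}),\\
 \E_\mu h_i^2h_j^2&\le\E h_j^2\cdot(\E h_i^2+\kappa)=O(\kappa^2).
\end{align*}
Finally, if $I$ contains three distinct indices $i,j,l$, then by Cauchy--Schwarz,
\[
 \E_\mu\prod_{a\in I}|h_a|\le\E_\mu|h_ih_jh_l|\le(\E_\mu h_i^2h_j^2)^{1/2}(\E h_l^2)^{1/2}=O(\kappa^{3/2}).\qedhere
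\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
By averaging, we may assume that the protocol is deterministic. Suppose it has at most $2^C$ transcripts. Put $N':=N/k$
and $\kappa:=(C+2\ln N)/N'\ge1/N$. If $\kappa>1$ we are done, so assume $\kappa\le1$.

Consider the $N+1$ hybrid distributions in which $i$ of the tuples are drawn from $\mu$ and the other $N-i$ are uniform in
$\G^k$. The first and last are the NO and YES cases. Two consecutive hybrids differ in one \emph{special} tuple. Fix the
other $N-1$ tuples and build them into the protocol. Player $j$ is left with $N'$ fillers and one special element. Represent
these as a vector in $\G^{N'+1}$, with the special element in an independent uniformly random position. Let $\mathcal D_0$
be the joint law of these vectors when the special tuple is uniform, and $\mathcal D_1$ their law when it is drawn from $\mu$.
Note that $\mathcal D_0$ is uniform.

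The inputs that produce a given transcript form a rectangle $R=R_1\times\cdots\times R_k$. Suppose that
$\mathcal D_0(R)\ge2^{-C}N^{-2}$, and let $\alpha_j$ be the density of $R_j$. Let $g_j$ be the density, relative to the uniform
distribution, of a random coordinate of a uniform vector in $R_j$. Relative entropy with respect to a product measure is
superadditive and convex, so
\[
 \E[g_j\ln g_j]\le\frac{\ln(1/\alpha_j)}{N'+1}\le\kappa .
\]
By Bayes' rule, if the special element of player $j$ is $x$, then its vector lies in $R_j$ with probability $\alpha_jg_j(x)$.
Given the special tuple, the vectors are independent. Lemma~\ref{lem:product} therefore gives
\[
 \mathcal D_1(R)=\mathcal D_0(R)\cdot\E_\mu\prod_jg_j(X_j)\ge\mathcal D_0(R)\big(1-O_k(\kappa^{3/2})\big).
\]
The remaining rectangles have total $\mathcal D_0$-measure at most $N^{-2}$. So the two transcript distributions are at total
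variation distance at most $\sum_R(\mathcal D_0(R)-\mathcal D_1(R))^+\le O_k(\kappa^{3/2})+N^{-2}$. Summing over the hybrids
gives $1/4\le O_k(N\kappa^{3/2})+1/N$. Hence $\kappa=\Omega_k(N^{-2/3})$, and $C=\Omega_k(N^{1/3})$.
\end{proof}

\subsection{The Hard Instance}

We may assume $\eps<1/10$. Identify $[2]^d$ with $\{0,1\}^d=\F_2^d$, and choose constants in the following order.
\begin{enumerate}
\item $\delta\le\eps/10$ is the reciprocal of an integer, $l:=13/\delta^3$, and $\Lambda:=2^l$.
\item The number of players $k\ge2\gamma\Lambda/\delta$ is a power of two.
\item $B$ is a power of $2^{4/\delta}$ with $B^\delta\ge2^{2/\delta^2}(ek)^2$.
\end{enumerate}
The integer $w$ tends to infinity, and $o(1)$ refers to this limit. Put
\[
 d:=kwB,\qquad\beta:=B^w,\qquad N:=\beta^{\delta/4},\qquad
 \G:=\F_2^r\ \text{ with }\ 2^r=\beta^{2-\delta},
\]
and
\[
 \rho:=(1-\delta)\big((2-4\delta)w\big)^{1/p},\qquad\wopen:=\Lambda\rho .
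\]
Other large values of $d$ are handled by padding with constant coordinates.

Split the coordinates into $kw$ blocks of size $B$, and assign $w$ blocks to each player. Let $e_j\in\F_2^d$ have a single $1$
in each block of player $j$, in independent uniform positions, and zeros elsewhere. Then $e_j$ has weight $w$. For $i\ne j$,
the vector $e_i+e_j$ is uniform on a set of size $\beta^2$.

For a linear map $H:\F_2^d\to\G$, let $\mu_H$ be the law of $(Z+He_1,\ldots,Z+He_k)$, where $Z$ is uniform in $\G$. In the Planted
Tuples problem for $\mu_H$, let $\Sigma\subseteq\G$ be the set of all elements held by the players, so $|\Sigma|\le2kN$. The
clients are
\[
 P:=H^{-1}(\Sigma).
\]

\begin{lemma}\label{lem:balls}
Fix $\Sigma\subseteq\G$ with $|\Sigma|\le2kN$, and let $H$ be a uniformly random linear map. With probability $1-o(1)$, uniformly
in $\Sigma$, every $\ell_p$ ball of radius $\rho$ in $\R^d$ contains at most $\Lambda$ points of $H^{-1}(\Sigma)$.
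\end{lemma}
\begin{proof}
We first discretize the balls. For $\bar c\in\F_2^d$ and $I\subseteq[d]$ with $|I|\le2w/\delta^2$, define the \emph{region}
$D(\bar c,I)$ to be the set of points of $\F_2^d$ that differ from $\bar c$ in at most $(2-4\delta)w$ coordinates outside $I$.

Suppose that $x\in\{0,1\}^d$ lies in the ball $B(c,\rho)$. Let $\bar c$ be a point of $\{0,1\}^d$ nearest to $c$ in every coordinate,
and let $I:=\{i:|c_i-\bar c_i|>\delta\}$. Each $i\in I$ contributes at least $\delta^p\ge\delta^2$ to $\|x-c\|_p^p\le2w$, so
$|I|\le2w/\delta^2$. Each $i\notin I$ with $x_i\ne\bar c_i$ contributes at least $(1-\delta)^p$. Hence $x\in D(\bar c,I)$, and this
one region contains all cube points of the ball.

For $w\le a\le d$, the number of subsets of $[d]$ of size at most $a$ is at most $(ed/a)^a\le(ekB)^a$. By the choice of $B$, every
region has size at most
\[
 2^{2w/\delta^2}(ekB)^{(2-4\delta)w}\le\beta^{2-3\delta}.
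\]
If a region contains $0$, then $\bar c$ has weight at most $4w/\delta^2$. So at most $(ekB)^{6w/\delta^2}\le\beta^{12/\delta^2}$
regions contain $0$.

Now suppose that some region contains more than $\Lambda$ points of $H^{-1}(\Sigma)$. Translate it by one of them. The result is a
region that contains $0$ and more than $2^l$ vectors $z$ with $Hz\in\Sigma+\Sigma$. Among these are $l$ linearly independent vectors.
The images of any fixed $l$ linearly independent vectors are independent and uniform. By a union bound, the probability of this event
is at most
\[
 \beta^{12/\delta^2}\Big(\beta^{2-3\delta}\cdot\frac{(2kN)^2}{\beta^{2-\delta}}\Big)^{l}
 \le\beta^{12/\delta^2-\delta l}=o(1),
\]
where we used $4k^2\le\beta^{\delta/2}$ for large $w$.
\end{proof}

\begin{lemma}\label{lem:H}
For large $w$ there is a surjective linear map $H$ such that $\mu_H$ is $N^{-3/2}$-pairwise uniform and, with probability $1-o(1)$ in
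the NO case, every ball of radius $\rho$ contains at most $\Lambda$ clients.
\end{lemma}
\begin{proof}
A random $H$ has each of the three properties with probability $1-o(1)$. It is surjective because $d-r\to\infty$. In the NO case $\Sigma$
is independent of $H$, so the property of balls follows from Lemma~\ref{lem:balls} and Markov's inequality.

Under $\mu_H$, each entry $X_i$ is uniform and independent of $(e_1,\ldots,e_k)$, and $X_j=X_i+H(e_i+e_j)$. Random linear maps form a
universal hash family. The Leftover Hash Lemma~\cite{ILL89} states that a universal family sends a uniform source on $M$ points to within
expected total variation distance $\frac12\sqrt{|\G|/M}$ of uniform. Here $M=\beta^2$, so this distance is at most $\frac12N^{-2}$. Apply
Markov's inequality to each pair $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $H$ from Lemma~\ref{lem:H}. In either case, the players' elements are all distinct except with probability
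$O(k^2N^2/|\G|+k^2N\cdot N^{-3/2})=o(1)$. When they are distinct, $n=(k+1)N\cdot2^{d-r}$.

\emph{NO case.} Suppose that every ball of radius $\rho$ contains at most $\Lambda$ clients. In any solution, a facility serves at most
$\Lambda$ clients within distance $\rho$, and its opening cost $\Lambda\rho$ can be charged to them. Every other client pays more than $\rho$
to connect. Hence $\OPT\ge\rho n$.

\emph{YES case.} For each planted tuple $(Z+He_1,\ldots,Z+He_k)$, open a facility at every $c\in H^{-1}(Z)$. As $c$ ranges over this coset,
$c+e_j$ ranges over $H^{-1}(Z+He_j)$, and it is at distance $w^{1/p}$ from $c$. Also open a facility at every client that comes from one of
the $N$ fillers. This solution $F$ has $|F|\le2N\cdot2^{d-r}\le2n/k$ and $\conn(F)\le w^{1/p}n$. Since $\rho\ge(1-3\delta)(2w)^{1/p}$,
\[
 \gamma\wopen|F|+(2^{1/p}-\eps)\conn(F)\le\Big(\delta+\frac{1-\eps/2}{1-3\delta}\Big)\rho n<\rho n .
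\]

Thus a $(\gamma,2^{1/p}-\eps)$-estimate distinguishes the two cases. The players simulate the streaming algorithm with shared randomness.
In each pass, player $j$ inserts the cosets of its elements, in lexicographic order, and writes the memory state on the blackboard. The last
player finally announces whether the output is below $\rho(k+1)N\cdot2^{d-r}$. This protocol writes $k\tau S+1$ bits, and its acceptance
probabilities differ by at least $1/3-o(1)$. Theorem~\ref{thm:comm} gives $\tau S=\Omega_k(N^{1/3})$. Finally, $N=B^{\delta w/4}=2^{\Omega(d)}$
and $n\le2^d$.
\end{proof}

\section{Future Directions}

\paragraph{The Euclidean Ratio.}
Is there a constant-pass $(\sqrt2+\eps)$-approximation in $\ell_2$ with $\poly(d\cdot\log\Delta)$ space? Lemma~\ref{lem:euclid} attains this
factor on the connection cost, so the difficulty lies in attaining it on the opening cost at the same time. More generally, for $1<p\le2$ our
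bounds leave the interval $[2^{1/p},2]$.

\paragraph{Fewer Passes.}
The number of passes and the degree of the space bound in Theorem~\ref{thm:alg} both grow with $1/\eps$. It would be interesting to know whether
either can be made an absolute constant, and what the best ratio is in exactly two passes.

\paragraph{Random Order.}
Our hard stream presents the cosets one after another. We do not know whether the same thresholds hold when the points arrive in random order.

\end{document}
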